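\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{Birational cancellation for non-uniruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The birational cancellation problem asks whether $X$ and $Y$ are birational when $X\times Z$ and $Y\times Z$ are. We show that if one of the three varieties is not uniruled, then abelian varieties are the only obstruction. A non-uniruled variety can be cancelled from every birational equivalence if and only if no abelian variety of positive dimension acts faithfully on one of its projective models. In particular, varieties of general type can always be cancelled. We also prove that birational classes of non-uniruled varieties factor uniquely up to abelian factors, and we determine which of them are zero divisors in the Grothendieck ring of varieties modulo the affine line.
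\end{abstract}

\maketitle

\section{Introduction}

Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCSS85} constructed a stably rational threefold which is not rational, answering a question of Zariski. Thus, if $\sim$ denotes birational equivalence, the implication
\begin{equation}\label{eq:cancel}
X\times Z\sim Y\times Z\quad\Longrightarrow\quad X\sim Y
\end{equation}
fails when $Z$ is a projective space. The birational cancellation problem is to decide when \eqref{eq:cancel} holds. It is known to hold if $Z$ is rationally connected and $X,Y$ are not uniruled, see \cite[Appendix A]{LS24}, and see \cite{Na67}, \cite{Ka92} for earlier work on the problem. Its biregular version was studied by Shioda \cite{Sh77}, Fujita \cite{Fu81} and Horst \cite{Ho85}, who found that cancellation of compact varieties can fail because of complex tori. If $X$, $Y$ and $Z$ are all of general type, canonical models reduce \eqref{eq:cancel} to the biregular problem. In general a birational class has no distinguished model, and this reduction is not available. Throughout, varieties are irreducible and defined over $\C$.

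Our first result determines the non-uniruled varieties which can always be cancelled. No assumption is made on $X$ and $Y$.

\begin{theorem}\label{thm:A}
Let $Z$ be a non-uniruled variety. Then \eqref{eq:cancel} holds for all varieties $X$ and $Y$ if and only if no abelian variety of positive dimension acts faithfully on a projective variety birational to $Z$.
\end{theorem}

The condition holds if $Z$ is of general type. It also holds for every non-uniruled smooth projective $Z$ with $q(Z)=0$ or $\chi(\cO_Z)\neq0$, for instance for simply connected Calabi--Yau and hyperk\"ahler varieties.

For a non-uniruled variety $Z$ there is a largest abelian variety $A(Z)$ acting faithfully on a projective model of $Z$, see Section \ref{sec:A}. Theorem \ref{thm:A} follows from the next result.

\begin{theorem}[=Theorems \ref{thm:cancel} and \ref{thm:fail}]\label{thm:B}
Let $Z$ be a non-uniruled variety and $A=A(Z)$.
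\begin{enumerate}
\item If $X,Y$ are varieties with $X\times Z\sim Y\times Z$, then $X\times A^k\sim Y\times A^k$ for some $k$.
\item If $A\neq0$, there are arbitrarily large finite sets of smooth projective varieties $X_i$, no two of them stably birational, such that all $X_i\times Z$ are birational to each other.
\end{enumerate}
\end{theorem}

By (2), a variety may factor into indecomposable ones in many ways. Uniqueness is restored once abelian factors are ignored. For non-uniruled varieties write $X\approx Y$ if $X\times A'\sim Y\times A''$ for some abelian varieties $A',A''$. Let $\mathcal M$ be the monoid of $\approx$-classes under the product.

\begin{theorem}[=Theorem \ref{thm:free}]\label{thm:C}
$\mathcal M$ is a free commutative monoid.
\end{theorem}

This allows us to treat an arbitrary factor $Z$ when $X$ is not uniruled.

\begin{theorem}[=Theorem \ref{thm:X}]\label{thm:D}
Let $X$ be a non-uniruled variety and $Y$ a variety. Assume that $X\times Z\sim Y\times Z$ for some variety $Z$, or that $X^m\sim Y^m$ for some $m\geq1$. Then $Y$ is not uniruled, $A(X)$ and $A(Y)$ are isogenous, and
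\[
X\times A(Y)\sim Y\times A(X).
\]
Moreover, each of $X$ and $Y$ is birational to a finite \'etale cover of a smooth projective model of the other. If $A(X)=0$, then $X\sim Y$.
\end{theorem}

We do not address the case where all of $X$, $Y$ and $Z$ are uniruled, which contains the comparison of rationality with stable rationality.

The proofs compare two product structures on models which are isomorphic in codimension one. Such models exist by \cite{BCHM10}, so neither minimal models nor abundance are needed. It is known that product structures tend to survive birational operations: see Koll\'ar and Larsen's result on contractions of products \cite[Exercise 27]{Ko08}, and \cite[proof of Theorem 1.3]{Hao22} for flops of a product with an elliptic curve. Our main step, Proposition \ref{prop:base}, shows that any two product structures on a non-uniruled variety $X$ have a common refinement on the quotient $X/A(X)$. We then lift this refinement to $X$ by viewing $X$ as a torsor over the quotient.

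Call a variety of positive dimension \emph{indecomposable} if it is not birational to a product of two varieties of positive dimension.

\begin{corollary}\label{cor:E}
Let $X$ be a non-uniruled variety.
\begin{enumerate}
\item Up to birational equivalence, there are only finitely many $Y$ such that $X\sim Y\times Y'$ for some $Y'$.
\item If $A(X)=0$, then $X\sim\prod_iX_i^{n_i}$ with pairwise non-birational indecomposable $X_i$, uniquely up to order and birational equivalence, and $\Bir(X)\simeq\prod_i\Bir(X_i)\wr\mathfrak S_{n_i}$.
\end{enumerate}
\end{corollary}

Finally, let $K_0(\mathrm{Var})$ be the Grothendieck ring of complex varieties and $\mathbb L$ the class of the affine line. Poonen \cite{Po02} used abelian varieties to produce zero divisors in this ring. Modulo $\mathbb L$, abelian varieties account for all non-uniruled varieties which are zero divisors.

\begin{corollary}\label{cor:F}
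Let $Z$ be a non-uniruled smooth projective variety. Then $[Z]$ is a zero divisor in $K_0(\mathrm{Var})/(\mathbb L)$ if and only if $A(Z)\neq0$. The classes of pairwise non-birational indecomposable such $Z$ with $A(Z)=0$ are algebraically independent over $\Z$ in this ring.
\end{corollary}

\section{Preliminaries and Technical Tools}

\subsection{Rational quotients}\label{sec:MRC}
Every variety $X$ has a dominant rational map $X\dashrightarrow R(X)$ with rationally connected general fibres and with $R(X)$ not uniruled, and this map is birationally unique, see \cite[IV.5]{Ko96} and \cite{GHS03}. A product is non-uniruled if and only if its factors are. Hence $R(X\times Y)\sim R(X)\times R(Y)$, and stably birational non-uniruled varieties are birational.

\subsection{Models which are minimal in codimension one}
We call a projective variety $V$ \emph{minimal in codimension one} (cf.\ \cite{Ko08}) if it has terminal singularities and there is a $\Q$-Cartier divisor $H$ with the following property: for all small rational $\epsilon>0$, some multiple of $K_V+\epsilon H$ defines a nonempty linear system without fixed components.

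\begin{lemma}\label{lem:models}
\leavevmode
\begin{enumerate}
\item A non-uniruled smooth projective variety $X$ is birational to a variety $V$ which is minimal in codimension one and on which $\Aut^0(X)$ acts.
\item If $V$ and $V'$ are minimal in codimension one, so is $V\times V'$.
\item A birational map between varieties which are minimal in codimension one is an isomorphism in codimension one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The divisor $K_X$ is pseudoeffective by \cite{BDPP13}. Run the minimal model program with scaling of an ample divisor $H$. For each rational $\epsilon>0$ below the initial threshold, it reaches after finitely many steps a model on which $K+\epsilon H$ is semiample \cite[Corollaries 1.4.2 and 3.9.2]{BCHM10}. Only finitely many steps are divisorial. Let $V$ be a model after the last of them. All later models are isomorphic to $V$ in codimension one, so $V$ has the required property. A connected group acts trivially on numerical classes, so every step is $\Aut^0(X)$-equivariant.

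(2) A product of terminal varieties is terminal, as one sees on a product of resolutions. Now use the sum of the pullbacks of the two divisors $H$.

(3) Let $p\colon W\to V$ and $p'\colon W\to V'$ be a common resolution, and write $K_W=p^*K_V+E=p'^*K_{V'}+E'$. Suppose that a prime divisor $\Gamma\subset W$ is exceptional for $p$ but not for $p'$. Consider Nakayama's asymptotic multiplicity $\sigma_\Gamma$ \cite[Chapter III]{Nak04}. It is lower semicontinuous on the pseudoeffective cone, and adding an effective exceptional divisor to a pullback increases it by the coefficient of $\Gamma$. Since $V$ is terminal, $\sigma_\Gamma(K_W)\geq\operatorname{mult}_\Gamma E>0$. On the other hand, if $H'$ is the divisor given on $V'$, then
\[
\sigma_\Gamma(K_W)=\sigma_\Gamma(p'^*K_{V'})\leq\liminf_{\epsilon\to0}\sigma_\Gamma\big(p'^*(K_{V'}+\epsilon H')\big)=0.
\]
This is a contradiction. By symmetry, $p$ and $p'$ have the same exceptional divisors.
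\end{proof}

\subsection{The abelian variety $A(X)$}\label{sec:A}
The following construction goes back to Hanamura \cite{Ha88}. Let $X$ be non-uniruled and let $V$ be a model which is minimal in codimension one. Since $V$ is not uniruled, $\Aut^0(V)$ contains no nontrivial connected affine group. So it is an abelian variety, with Lie algebra $H^0(V^{\sm},T_V)$. By Lemma \ref{lem:models}(3), this space of rational vector fields on $X$ does not depend on $V$. The flows of these fields generate $\Aut^0(V)$. Hence the subgroup
\[
A(X)\coloneqq\Aut^0(V)\subset\Bir(X),
\]
with its structure of abelian variety, does not depend on $V$ either. By equivariant resolution and Lemma \ref{lem:models}(1), it contains every abelian variety acting faithfully on a projective model of $X$. By Lemma \ref{lem:models}(2) and the K\"unneth formula for vector fields,
\begin{equation}\label{eq:Aprod}
A(X\times Y)=A(X)\times A(Y).
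\end{equation}

Let an abelian variety $A$ act faithfully on a projective variety $V$ with rational singularities. By the theorem of Nishi and Matsumura \cite{Ma63}, the induced homomorphism $A\to\operatorname{Alb}(V)$ has finite kernel. By Poincar\'e reducibility there are an integer $N\geq1$ and a morphism $\alpha\colon V\to A$ with $\alpha(a\cdot x)=\alpha(x)+Na$. With $F=\alpha^{-1}(0)$, which may be disconnected, the action gives
\begin{equation}\label{eq:NM}
V\simeq(F\times A)/A[N],\qquad \delta\cdot(x,a)=((-\delta)\cdot x,\,a+\delta).
\end{equation}
Applied to a smooth equivariant model, this shows that $A(X)=0$ if $X$ is of general type, if $q=0$, or if $\chi(\cO)\neq0$.

Now let $V$ be minimal in codimension one and $A=\Aut^0(V)$. The map $\Lie A\otimes\cO\to T_V$ is split by $\frac1Nd\alpha$. So on $V^{\sm}$ we have a vector bundle
\begin{equation}\label{eq:E}
\cE_V\coloneqq T_V/(\Lie A\otimes\cO),\qquad\text{with}\quad H^0(V^{\sm},\cE_V)=0.
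\end{equation}
The vanishing follows from the splitting and from $H^0(V^{\sm},T_V)=\Lie A$.

\subsection{Torsors}\label{sec:torsors}
For a variety $B$ and a complex abelian variety $A$, let $H(B,A)$ be the Galois cohomology group $H^1(\C(B),A)$, which classifies $A$-torsors over the function field of $B$. A class $\tau$ defines a variety $P(\tau)\dashrightarrow B$ up to birational equivalence, and $P(0)\sim B\times A$. Every $\tau$ is torsion, so it comes from a torsor under some $A[N]$. Hence $P(\tau)$ has a projective model of the form \eqref{eq:NM}, on which $A$ acts faithfully.

The group $H(B,A)$ is an additive functor of $A$, and classes pull back along dominant rational maps. We omit pullbacks from the notation. For $\tau_i\in H(B_i,A_i)$, the class $(\tau_1,\tau_2)\in H(B_1\times B_2,A_1\times A_2)$ satisfies $P(\tau_1,\tau_2)\sim P(\tau_1)\times P(\tau_2)$.

Torsors and isomorphisms between them spread out over a dense open set. So an identity between classes on $B_1\times B_2$ can be restricted to $B_1\times\{b\}$ for general $b\in B_2$. A class pulled back from $B_1$ restricts to itself. A class pulled back from $B_2$ restricts to zero, because torsors over $\C$ are trivial.

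The next lemma is a form of Schanuel's trick.

\begin{lemma}\label{lem:exchange}
Let $\tau\in H(B,A)$ and $\tau'\in H(B,A')$. Assume that there are homomorphisms $v\colon A\to A'$ and $w\colon A'\to A$ with $v\tau=\tau'$ and $w\tau'=\tau$. Then $P(\tau)\times A'\sim P(\tau')\times A$.
\end{lemma}

\begin{proof}
The automorphism $(a,a')\mapsto(a,a'+va)$ of $A\times A'$ takes $(\tau,0)$ to $(\tau,\tau')$. The automorphism $(a,a')\mapsto(a-wa',a')$ takes $(\tau,\tau')$ to $(0,\tau')$.
\end{proof}

For a non-uniruled variety $X$, let $B(X)$ be a variety with function field $\C(X)^{A(X)}$, and put
\[
b(X)\coloneqq\dim B(X)=\dim X-\dim A(X).
\]
Since $A(X)$ is connected, $\C(B(X))$ is algebraically closed in $\C(X)$. By \eqref{eq:NM}, all stabilizers lie in one finite group, so the action is generically free. Therefore $X\sim P(\tau_X)$ for a class
\[
\tau_X\in H(B(X),A(X)).
\]
A birational map $X\dashrightarrow Y$ identifies the triples $(B,A,\tau)$ of $X$ and $Y$. By \eqref{eq:Aprod}, we have $B(X\times Y)\sim B(X)\times B(Y)$ and $\tau_{X\times Y}=(\tau_X,\tau_Y)$. Thus $b$ is an additive function on $\mathcal M$. It vanishes only on the unit, since $b(X)=0$ implies $X\sim A(X)$.

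\section{Proof of Main Theorems}

In the next two propositions we fix a birational map
\[
X_1\times X_2\dashrightarrow Y_1\times Y_2
\]
of non-uniruled varieties, and use it to identify both function fields with one field $K$. Consider the subfields
\[
L_i=\C(B(X_i)),\qquad M_j=\C(B(Y_j)),\qquad K_{ij}=L_i\cap M_j,
\]
all of which are algebraically closed in $K$. Let $B_{ij}$ be a variety with function field $K_{ij}$. By \eqref{eq:Aprod} we may put
\[
A\coloneqq A(X_1)\times A(X_2)=A(Y_1)\times A(Y_2),
\]
and then $K^A=L_1L_2=M_1M_2$.

\begin{proposition}\label{prop:base}
The natural maps $B(X_i)\dashrightarrow B_{i1}\times B_{i2}$ and $B(Y_j)\dashrightarrow B_{1j}\times B_{2j}$ are birational.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $B(X_1)$. Choose models $V_i$ of $X_i$ and $W_j$ of $Y_j$ which are minimal in codimension one. By Lemma \ref{lem:models}, the varieties $V_1^{\sm}\times V_2^{\sm}$ and $W_1^{\sm}\times W_2^{\sm}$ have a common open subset $U$ whose complement has codimension at least two in both. The vector bundle $\cE=T_U/(\Lie A\otimes\cO_U)$ has two decompositions
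\[
\cE=\cE_1\oplus\cE_2=\cF_1\oplus\cF_2,
\]
where $\cE_i$ is the pullback of $\cE_{V_i}$ and $\cF_j$ is the pullback of $\cE_{W_j}$.

Homomorphisms of vector bundles extend across codimension two. So the K\"unneth formula and \eqref{eq:E} give
\[
\Hom_U(\cE_1,\cE_2)=H^0(V_1^{\sm},\cE_{V_1}^\vee)\otimes H^0(V_2^{\sm},\cE_{V_2})=0,
\]
and likewise $\Hom_U(\cE_2,\cE_1)=0$. Hence the projectors onto $\cF_1$ and $\cF_2$ preserve $\cE_1$ and $\cE_2$. Setting $\cE_{ij}=\cE_i\cap\cF_j$, we get
\[
\cE_i=\cE_{i1}\oplus\cE_{i2},\qquad \cF_j=\cE_{1j}\oplus\cE_{2j}.
\]
Since $H^0(V_2^{\sm},\cO)=\C$, we also have $\End_U(\cE_1)=\End(\cE_{V_1})$. Therefore $\cE_{11}$ and $\cE_{12}$ are pulled back from subbundles of $\cE_{V_1}$.

We claim that
\begin{equation}\label{eq:trdeg}
\trdeg K_{1j}\geq\rk\cE_{1j}\qquad(j=1,2).
\end{equation}
It suffices to treat $j=1$. A function $g\in K$ lies in $K^A$ if and only if $dg$ kills $\Lie A$, and then $dg$ is a rational section of $\cE^\vee$. Such a function lies in $L_1$ if and only if $dg$ kills $\cE_2$, and in $M_1$ if and only if $dg$ kills $\cF_2$. The differentials of the elements of $M_1$ span $(\cE/\cF_2)^\vee$ at the generic point. So we can choose $h_1,\dots,h_r\in M_1$, with $r=\rk\cE_{11}$, whose differentials are linearly independent on $\cE_{11}$.

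Fix a general point $z\in V_2$, and define rational functions on $V_1\times V_2$ by
\[
g_l(x_1,x_2)=h_l(x_1,z).
\]
They lie in $L_1$ and are algebraically independent. Along $V_1\times\{z\}$ the form $dg_l$ kills $\cE_{12}$, because $dh_l$ does. Both $g_l$ and $\cE_{12}$ are pulled back from $V_1$, so $dg_l$ kills $\cE_{12}$ everywhere. It also kills $\cE_{22}\subset\cE_2$, hence all of $\cF_2$. Thus $g_l\in L_1\cap M_1$, which proves \eqref{eq:trdeg}.

The field $K_{1j}$ is algebraically closed in $M_j$, so the general fibre of $B(Y_j)\dashrightarrow B_{1j}$ is irreducible. The same is then true for the product of these two maps. Hence $K_{11}K_{12}=\C(B_{11}\times B_{12})$ is algebraically closed in $M_1M_2=K^A$. It is contained in $L_1$, and by \eqref{eq:trdeg} its transcendence degree is at least $\rk\cE_1=\trdeg L_1$. Therefore $K_{11}K_{12}=L_1$.
\end{proof}

Let $e_i\colon A\to A(X_i)\subset A$ and $f_j\colon A\to A(Y_j)\subset A$ be the projectors. In the next proposition we regard $\tau_{X_i}$ and $\tau_{Y_j}$ as classes with values in $A$. This multiplies the corresponding torsors by abelian varieties, so it does not change their classes in $\mathcal M$.

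\begin{proposition}\label{prop:refine}
There are classes $\tau_{ij}\in H(B_{ij},A)$ such that
\begin{align}
\tau_{X_i}&=\tau_{i1}+\tau_{i2},& f_j\tau_{X_i}&=\tau_{ij}&&\text{on }B(X_i),\label{eq:rows}\\
\tau_{Y_j}&=\tau_{1j}+\tau_{2j},& e_i\tau_{Y_j}&=\tau_{ij}&&\text{on }B(Y_j).\label{eq:cols}
\end{align}
The varieties $P_{ij}=P(\tau_{ij})$ are non-uniruled, $b(P_{ij})=\dim B_{ij}$, and
\[
X_i\approx P_{i1}\times P_{i2},\qquad Y_j\approx P_{1j}\times P_{2j}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:base}, $K^A$ is the function field of $\prod_{i,j}B_{ij}$. On this variety we have the class
\[
\tau\coloneqq\tau_{X_1}+\tau_{X_2}=\tau_{Y_1}+\tau_{Y_2},\qquad\text{with}\quad e_i\tau=\tau_{X_i},\quad f_j\tau=\tau_{Y_j}.
\]
Fix a general point of $\prod B_{ij}$. All restrictions below are to slices through this point or its projections. Let $\tau_{ij}$ be the restriction of $\tau_{Y_j}$ to the slice $B_{ij}$ of $B_{1j}\times B_{2j}$.

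Restricting $f_j\tau=\tau_{Y_j}$ to the slice $B_{i1}\times B_{i2}$ gives $f_j\tau_{X_i}=\tau_{ij}$. Since $f_1+f_2=\mathrm{id}$, this proves \eqref{eq:rows}. It follows that $e_i\tau=\tau_{i1}+\tau_{i2}$. Restricting this identity to the slice $B_{1j}\times B_{2j}$ gives $e_i\tau_{Y_j}=\tau_{ij}$, and hence \eqref{eq:cols}.

By \eqref{eq:rows}, the homomorphism $(f_1,f_2)\colon A\to A^2$ and the addition $A^2\to A$ take the classes $\tau_{X_i}$ and $(\tau_{i1},\tau_{i2})$ to each other. By Lemma \ref{lem:exchange}, $X_i$ and $P_{i1}\times P_{i2}$ become birational after multiplication by abelian varieties. So the $P_{ij}$ are non-uniruled and $X_i\approx P_{i1}\times P_{i2}$. The same argument applies to $Y_j$.

Finally, $A\subset A(P_{ij})$ gives $b(P_{ij})\leq\dim B_{ij}$. Equality holds because both sides sum over $j$ to $b(X_i)$.
\end{proof}

We call an element of $\mathcal M$ an \emph{atom} if it is not the unit and is not a product of two elements different from the unit.

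\begin{theorem}\label{thm:free}
$\mathcal M$ is the free commutative monoid on its atoms.
\end{theorem}

\begin{proof}
Every element is a product of atoms, by induction on $b$. By Proposition \ref{prop:refine}, each equality $x_1x_2=y_1y_2$ in $\mathcal M$ has a refinement $x_i=c_{i1}c_{i2}$, $y_j=c_{1j}c_{2j}$. If $x_1$ is an atom, then it equals $c_{11}$ or $c_{12}$, so it divides $y_1$ or $y_2$. Thus atoms are prime.

Assume moreover that $y_1=x_1$. If $c_{11}\neq1$, then $c_{12}=c_{21}=1$. If $c_{11}=1$, then $c_{12}=c_{21}=x_1$. In both cases $x_2=y_2$. So atoms can be cancelled, and uniqueness of factorization follows by induction on the number of factors.
\end{proof}

We now allow $X$ and $Y$ to be uniruled.

\begin{theorem}\label{thm:cancel}
Let $Z$ be a non-uniruled variety, and let $X,Y$ be varieties with $X\times Z\sim Y\times Z$. Then $X\times A(Z)^k\sim Y\times A(Z)^k$ for some $k$.
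\end{theorem}

\begin{proof}
Write $G=A(Z)$. We use induction on $b(Z)$. If $b(Z)=0$, then $Z\sim G$ and there is nothing to prove.

\emph{Case 1: the class of $Z$ is an atom.} Let $Z'$ denote the second copy of $Z$, and identify $\C(X\times Z)=\C(Y\times Z')$. Passing to rational quotients gives an equality of subfields
\[
\C(Z\times R(X))=\C(Z'\times R(Y)).
\]
Apply Propositions \ref{prop:base} and \ref{prop:refine} with $X_1=Z$, $X_2=R(X)$, $Y_1=Z'$ and $Y_2=R(Y)$. Then
\[
B(Z)\sim B_{11}\times B_{12},\qquad B(Z')\sim B_{11}\times B_{21}.
\]
Since $Z\approx P_{11}\times P_{12}$ is an atom, one of $B_{11}$ and $B_{12}$ is a point.

If $B_{12}$ is a point, then so is $B_{21}$ by dimension. Hence $\C(B(Z))=\C(B(Z'))$. The general fibre of $Z\dashrightarrow B(Z)$ is birational to $G$. Comparing the general fibres of $X\times Z$ and $Y\times Z'$ over this common base gives $X\times G\sim Y\times G$.

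If $B_{11}$ is a point, then $\C(B(Z))=K_{12}\subset\C(Y)$ and $\C(B(Z'))=K_{21}\subset\C(X)$. These subfields are algebraically closed in $\C(X\times Z)$. So they define maps $Y\dashrightarrow B(Z)$ and $X\dashrightarrow B(Z')$ with irreducible general fibres $Y_s$ and $X_t$. Take a general point $(s,t)\in B(Z)\times B(Z')$. Comparing the fibres of $X\times Z$ and $Y\times Z'$ over $s$, over $t$, and over $(s,t)$, we get
\[
X\times G\sim Y_s\times Z,\qquad X_t\times Z\sim Y\times G,\qquad X_t\times G\sim Y_s\times G.
\]
Therefore
\[
X\times G^2\sim Y_s\times G\times Z\sim X_t\times G\times Z\sim Y\times G^2.
\]

\emph{Case 2: $b(Z)>0$ and the class of $Z$ is not an atom.} Then $Z\times A'\sim Z_1\times Z_2$ for an abelian variety $A'$ and non-uniruled $Z_j$ with $b(Z_j)>0$. Apply Proposition \ref{prop:refine} with $X_1=Z$, $X_2=A'$ and $Y_j=Z_j$. The $B_{2j}$ are points, so $B_{1j}\sim B(Z_j)$. Put $\rho_j=e_1\tau_{1j}\in H(B(Z_j),G)$. By \eqref{eq:rows}, we have $\tau_Z=\rho_1+\rho_2$ and $\rho_j=e_1f_j\tau_Z$. Lemma \ref{lem:exchange} gives
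\[
Z\times G^2\sim P(\rho_1)\times P(\rho_2)\times G.
\]
So $P(\rho_j)$ is non-uniruled. Its group $A(P(\rho_j))$ contains $G$, and it equals $G$ by \eqref{eq:Aprod} and a dimension count. Hence $b(P(\rho_j))=b(Z_j)<b(Z)$. Multiplying $X\times Z\sim Y\times Z$ by $G^2$, we obtain
\[
X\times G\times P(\rho_1)\times P(\rho_2)\sim Y\times G\times P(\rho_1)\times P(\rho_2).
\]
We conclude by applying the induction hypothesis first to $P(\rho_2)$ and then to $P(\rho_1)$.
\end{proof}

The following construction adapts the examples of Shioda \cite{Sh77} and Fujita \cite{Fu81}, where the cancelled factor is an elliptic curve.

\begin{theorem}\label{thm:fail}
Let $Z$ be a non-uniruled variety with $A(Z)\neq0$. Then there are arbitrarily large finite sets of smooth projective varieties, no two of them stably birational, whose products with $Z$ are birational to each other.
\end{theorem}

\begin{proof}
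Put $G=A(Z)$ and $g=\dim G$. By \eqref{eq:NM}, $Z$ is birational to $V=(F\times G)/G[N]$. Let $S$ be a very general curve of genus $g+2$. It has no nontrivial automorphisms and its Jacobian is simple, so every morphism $S\to G$ is constant. Let $p$ be a prime not dividing $N$. Choose a connected \'etale Galois cover $\widetilde S\to S$ with group $G[p]\simeq(\Z/p)^{2g}$. For $k\in\mathbb F_p^\times$ define
\[
X_k=(\widetilde S\times G)/G[p],\qquad \gamma\cdot(s,a)=(\gamma s,\,a+k\gamma).
\]
This is a smooth projective variety without rational curves.

The product $X_k\times V$ is the quotient of $\widetilde S\times F\times G^2$ by $G[p]\times G[N]$. Here $(\gamma,\delta)$ acts on $G^2$ as the translation by $(k\gamma,\delta)$, and its action on $\widetilde S\times F$ does not depend on $k$. Since $\mathrm{SL}_2(\Z)\to\mathrm{SL}_2(\Z/pN)$ is surjective, some matrix in $\mathrm{SL}_2(\Z)$ is congruent to $\operatorname{diag}(k,k^{-1})$ modulo $p$ and to the identity modulo $N$. It defines an automorphism of $G^2$ sending $(\gamma,\delta)$ to $(k\gamma,\delta)$. Hence $X_1\times V\simeq X_k\times V$ for all $k$.

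Suppose that $X_k$ and $X_l$ are stably birational. They are then birational by Section \ref{sec:MRC}, and isomorphic because they contain no rational curves. Morphisms $G\to S$ are constant, so the isomorphism induces an automorphism of $S$, which is the identity. After base change to $\widetilde S$, it takes the form
\[
(s,a)\longmapsto(s,\,u(a)+h(s)),
\]
where $u$ is a group automorphism of $G$ and $h\colon\widetilde S\to G$ is a morphism. Equivariance means that
\[
h(\gamma s)-h(s)=l\gamma-k\,u(\gamma)\qquad\text{for all }\gamma\in G[p].
\]
Thus $ph$ descends to $S$, so $ph$ and $h$ are constant. Consequently $u$ acts on $G[p]$ as multiplication by $l/k$. Its determinant on $H_1(G,\Z)$ is $1$, so $k^{2g}=l^{2g}$ in $\mathbb F_p$. The $X_k$ therefore represent at least $(p-1)/2g$ stable birational classes, and $p$ can be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
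By Section \ref{sec:A}, the condition in the theorem says that $A(Z)=0$. It is sufficient by Theorem \ref{thm:cancel} and necessary by Theorem \ref{thm:fail}.
\end{proof}

\begin{theorem}\label{thm:X}
Let $X$ be non-uniruled, and assume that $X\times Z\sim Y\times Z$ for some variety $Z$, or that $X^m\sim Y^m$ for some $m\geq1$. Then:
\begin{enumerate}
\item $Y$ is non-uniruled, and $A(X)$ and $A(Y)$ are isogenous;
\item $X\times A(Y)\sim Y\times A(X)$, and in particular $X\sim Y$ if $A(X)=0$;
\item each of $X$ and $Y$ is birational to a finite \'etale cover of a smooth projective model of the other.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing to rational quotients gives $X\times R(Z)\sim R(Y)\times R(Z)$, or $X^m\sim R(Y)^m$. So $\dim R(Y)=\dim X=\dim Y$, and $Y$ is not uniruled. The rest of (1) follows from \eqref{eq:Aprod} and Poincar\'e reducibility.

By Theorem \ref{thm:free}, there is a birational map $X\times A'\dashrightarrow Y\times A''$ with $A',A''$ abelian. It identifies $B(X)$ with $B(Y)$, and it induces an isomorphism $A(X)\times A'\simeq A(Y)\times A''$ taking $(\tau_X,0)$ to $(\tau_Y,0)$. Components of this isomorphism and of its inverse give homomorphisms
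\begin{equation}\label{eq:vw}
v\colon A(X)\to A(Y),\quad w\colon A(Y)\to A(X),\qquad v\tau_X=\tau_Y,\quad w\tau_Y=\tau_X.
\end{equation}
Now (2) follows from Lemma \ref{lem:exchange}.

For (3), choose $N\geq1$ with $N\tau_X=0$ and an isogeny $\iota\colon A(X)\to A(Y)$. Replacing $v$ by $v+nN\iota$ with $n\gg0$ preserves \eqref{eq:vw} and makes $v$ an isogeny. Replace $X$ by a smooth projective model on which $A(X)$ acts. Then $Y\sim P(v\tau_X)\sim X/\ker v$, and it remains to show that $\ker v$ acts freely.

Since $wv\,\tau_X=\tau_X$, there is a rational map $\phi\colon X\dashrightarrow X$ over $B(X)$ with $\phi(a\cdot x)=wv(a)\cdot\phi(x)$. The generic fibre over $B(X)$ is a torsor, so $\phi(x)=\lambda(x)\cdot x$ for a rational map $\lambda\colon X\dashrightarrow A(X)$. As $X$ is smooth, $\lambda$ is a morphism. The identity
\[
\lambda(a\cdot x)=\lambda(x)+wv(a)-a
\]
holds generically, hence everywhere. If $a\in\ker v$ fixes a point, it gives $a=0$. Exchanging $X$ and $Y$ completes the proof.
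\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
(1) By Theorem \ref{thm:free}, the factors $Y$ of $X$ lie in finitely many classes of $\mathcal M$. By \eqref{eq:Aprod}, $A(Y)$ is an abelian subvariety of $A(X)$, and an abelian variety has only finitely many abelian subvarieties up to isomorphism \cite{LOZ96}. So we may fix $A(Y)$ and a variety $Y_0$ with $Y\approx Y_0$. As in \eqref{eq:vw}, we have $Y\sim P(v\tau_{Y_0})$ for some $v\in\Hom(A(Y_0),A(Y))$. This group is finitely generated and $\tau_{Y_0}$ is torsion, so there are only finitely many classes $v\tau_{Y_0}$.

(2) Decompositions exist by induction on the dimension. Let $X\sim\prod X'_i\sim\prod Y'_j$ be two decompositions into indecomposable varieties. By \eqref{eq:Aprod}, every factor $W$ has $A(W)=0$, so that $B(W)\sim W$. Apply Proposition \ref{prop:base} to $X'_i$ and $Y'_j$, each paired with the product of the remaining factors. If $B_{11}$ is not a point, then $\C(X'_i)=\C(Y'_j)$ by indecomposability. Otherwise $\C(X'_i)\subset\C(\prod_{l\neq j}Y'_l)$. For fixed $i$ the second alternative cannot hold for all $j$, because the intersection of these fields is $\C$.

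Hence the set of subfields $\C(X'_i)\subset\C(X)$ is independent of the decomposition. This proves uniqueness. It also shows that $\Bir(X)$ permutes these subfields, which gives the description of $\Bir(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:F}]
Let $\mathrm{SB}$ be the monoid of stable birational classes. By Larsen and Lunts \cite{LL03}, sending a smooth projective variety to its class defines an isomorphism $K_0(\mathrm{Var})/(\mathbb L)\simeq\Z[\mathrm{SB}]$. So $[Z]$ is a zero divisor if and only if multiplication by $Z$ is not injective on $\mathrm{SB}$. If $A(Z)=0$, it is injective, by Theorem \ref{thm:cancel} applied to $X\times\mathbb P^r$ and $Y\times\mathbb P^s$. If $A(Z)\neq0$, it is not injective, by Theorem \ref{thm:fail}.

For the last assertion, distinct monomials in the given varieties are non-birational by Corollary \ref{cor:E}(2). They are non-uniruled, so they define distinct elements of $\mathrm{SB}$, and these are linearly independent in $\Z[\mathrm{SB}]$.
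\end{proof}

\end{document}
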